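\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Tr{\mathop{\rm Tr}\nolimits}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\PU}{C(\mathbb{P}\mathcal{U}_X^+)}

\begin{document}

\title[Concurrent bicorrelations and traces]{A short proof of the tracial description of concurrent bicorrelations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brannan, Harris, Todorov and Turowska proved that the concurrent bicorrelations of quantum commuting, quantum and local type are given by the arbitrary, finite dimensional and abelian traces, respectively, on the C*-algebra of the projective free unitary quantum group. We give a short and elementary proof of all three statements. It rests on one quadratic inequality for bistochastic operator matrices, in which equality holds exactly for the matrices that come from bi-unitaries. The argument also shows that every unital concurrent quantum commuting correlation is a quantum commuting bicorrelation.
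\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When two separated parties behave in a perfectly correlated way, their joint statistics can often be computed from a trace. Paulsen, Severini, Stahlke, Todorov and Winter \cite{psstw} established this for synchronous quantum commuting correlations. Paulsen and Rahaman \cite{pr} showed that, for bisynchronous correlations with equally many inputs and outputs, the trace can be taken on the C*-algebra of the quantum permutation group.

For quantum inputs and outputs, a correlation is a no-signalling quantum channel $\Gamma$ on $M_X\otimes M_X$, where $X$ is a finite set \cite{dw, tt}. The role of synchronicity is played by \emph{concurrency} \cite{sync}, which asks that $\Gamma$ fix the maximally entangled state. Brannan, Harris, Todorov and Turowska \cite{bic} introduced \emph{concurrent bicorrelations} as the counterpart of bisynchronous correlations. Their central result \cite[Theorem 6.7]{bic} identifies those of quantum commuting type with the maps
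\begin{equation}\label{eq_tau}
\Gamma_\tau(\epsilon_{x,x'}\otimes\epsilon_{y,y'})
= \sum_{a,a',b,b'\in X} \tau\left(u_{a,x}^*u_{a',x'}u_{b',y'}^*u_{b,y}\right)\epsilon_{a,a'}\otimes\epsilon_{b,b'}.
\end{equation}
Here $(u_{a,x})_{a,x}$ is the universal bi-unitary \cite{wang}, and $\tau$ is a trace on the C*-algebra $\PU$ generated by the products $u_{a,x}^*u_{a',x'}$. The quantum and local types correspond to finite dimensional and abelian traces. This theorem underlies the study of the quantum graph isomorphism game in \cite{bic, oot}. (Our references to \cite{bic} follow the numbering of its February 2023 arXiv version.)

The only earlier proof known to us is the original one. It constructs a C*-algebra $\cl C_X$ from a universal ternary ring of operators, represents $\Gamma$ by a state on $\cl C_X\otimes_{\max}\cl C_X$, and obtains a trace on $\cl C_X$ with the help of \cite{sync}. It then shows that this trace annihilates two ideals, and identifies the resulting quotient with $\PU$ by way of a subalgebra of the Brown algebra \cite[Lemmas 6.3--6.5]{bic}. The quantum and local cases rely in addition on \cite[Theorem 4.3]{sync}.

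The purpose of this note is to prove the full theorem without these constructions. Set $n=|X|$. In Section \ref{s_bom} we show that a bistochastic operator matrix $E=(E_{i,j})_{i,j\in X\times X}$ satisfies
\begin{equation}\label{eq_main}
\sum_{i,j}E_{i,j}^*E_{i,j}\leq n^2 I,
\end{equation}
with equality if and only if $E$ defines a representation of $\PU$. The reason is that the square root of $E$ gives an isometry $V$ whose transpose $V^{\rm t}$ is also an isometry, and the defect projections of $V$ and $V^{\rm t}$ have \emph{the same partial trace}. A single relation therefore makes both of them unitary. In Section \ref{s_conc} we show that concurrency forces this relation on the cyclic subspace of the shared state. The representation of $\PU$ is thus a restriction of the operators we started with. Since restriction preserves finite dimensionality and commutativity, one argument covers all three types.

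Several ingredients are due to others. The factorisation of $E$ through $V$ is \cite[Theorem 3.2]{bic}, where it is derived from Stinespring's Theorem. Inequality (\ref{eq_main}) occurs inside the proof of \cite[Theorem 6.7]{bic}, and the device of proving unitarity from the diagonal of a defect projection is used in \cite[Lemmas 6.3 and 6.5]{bic}. The sum of squares argument that produces the trace, and the converse construction by left and right multiplication, go back to \cite[Theorem 5.5]{psstw}. Versions for quantum inputs appear in \cite{bgh}, \cite[Theorem 4.1]{sync}, \cite[Theorem 6.6]{bks} and \cite{bic}, and a related diagrammatic argument in \cite{goldberg}. The convexity argument in the local case follows \cite{bic}. Finally, equality in (\ref{eq_main}) amounts to $E/n$ being a projection, so Lemma \ref{l_key} is akin to Kornell's theorem \cite{kornell} that a unital completely positive map between matrix algebras is a homomorphism exactly when its normalised Choi matrix is a projection. Our contribution is the observation that the equality case of (\ref{eq_main}), applied directly to the given operators, replaces all the intermediate universal algebras and their ideals.

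None of the results just mentioned is assumed below. Beyond elementary Hilbert space theory, we use only the GNS construction, the structure of finite dimensional and abelian C*-algebras, Choi's criterion for complete positivity, and the convexity theorems of Krein--Milman and Carath\'eodory.

\section{Preliminaries}\label{s_prel}

This section fixes notation and recalls the definitions from \cite{bic} that enter the theorem. Throughout, $X$ is a set with $n\geq 1$ elements. We denote by $M_X$ the algebra of complex $X\times X$ matrices, with matrix units $\epsilon_{x,x'}$, and put $M_{XX}=M_X\otimes M_X$. The transpose and the entrywise conjugate of a scalar matrix $\omega$ are $\omega^{\rm t}$ and $\overline{\omega}$. Inner products are linear in the first variable, and $H^X$ is the direct sum of $n$ copies of a Hilbert space $H$.

The letters $i,j,k,l$ always stand for the pairs
$$i=(x,a),\quad j=(x',a'),\quad k=(y,b),\quad l=(y',b')$$
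in $X\times X$. Accordingly, we abbreviate $E_{x,x',a,a'}$ to $E_{i,j}$ and $V_{a,x}$ to $V_i$. For a linear map $\Gamma:M_{XX}\to M_{XX}$, let $\Gamma_{i,j,k,l}$ be the coefficient of $\epsilon_{a,a'}\otimes\epsilon_{b,b'}$ in $\Gamma(\epsilon_{x,x'}\otimes\epsilon_{y,y'})$.

A \emph{quantum no-signalling (QNS) correlation} is a quantum channel (a completely positive trace preserving map) $\Gamma:M_{XX}\to M_{XX}$ such that, for $s=1,2$, the partial trace of $\Gamma(\rho_1\otimes\rho_2)$ over the $s$-th factor vanishes whenever $\Tr(\rho_s)=0$. It is a \emph{QNS bicorrelation} if it is unital and its dual $\Gamma^*$, for the pairing $(\rho,\omega)\mapsto\Tr(\rho\omega^{\rm t})$, is a QNS correlation too.

A positive operator $E=(E_{i,j})_{i,j}$ on $H^{X\times X}$ is a \emph{bistochastic operator matrix} on $H$ if
\begin{equation}\label{eq_bi}
\sum_{a}E_{x,x',a,a}=\delta_{x,x'}I \quad\mbox{and}\quad \sum_{x}E_{x,x,a,a'}=\delta_{a,a'}I.
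\end{equation}
Positivity gives $E_{i,j}^*=E_{j,i}$. By a \emph{realisation} of $\Gamma$ we mean a triple $(E,F,\xi)$, where $E$ and $F$ are bistochastic operator matrices on $H$, each $E_{i,j}$ commutes with each $F_{k,l}$, and $\xi\in H$ is a unit vector with
\begin{equation}\label{eq_real}
\Gamma_{i,j,k,l}=\langle E_{i,j}F_{k,l}\xi,\xi\rangle \quad \mbox{for all } i,j,k,l.
\end{equation}
A QNS bicorrelation $\Gamma$ belongs to
\begin{itemize}
\item $\cl Q^{\rm bi}_{\rm qc}$ (\emph{quantum commuting} type) if it has a realisation;
\item $\cl Q^{\rm bi}_{\rm q}$ (\emph{quantum} type) if it has a realisation on a tensor product of two finite dimensional spaces, with the entries of $E$ acting on the first factor and those of $F$ on the second;
\item $\cl Q^{\rm bi}_{\rm loc}$ (\emph{local} type) if it is a convex combination $\sum_{r=1}^m\lambda_r\Phi_r\otimes\Psi_r$, where $\Phi_r$ and $\Psi_r$ are unital quantum channels on $M_X$.
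\end{itemize}

\begin{remark}\label{r_real}
\rm
(i) Any linear map $\Gamma$ with a realisation is a QNS bicorrelation. Indeed, $(E_{i,j}F_{k,l})_{(i,k),(j,l)}$ is a product of two commuting positive operators, so the Choi matrices of $\Gamma$ and $\Gamma^*$ are positive. The first relation in (\ref{eq_bi}), for $E$ and $F$, makes $\Gamma$ trace preserving and no-signalling. The second does the same for $\Gamma^*$, and in particular makes $\Gamma$ unital.

(ii) Every convex combination $\sum_{r=1}^m\lambda_r\Phi_r\otimes\Psi_r$ as above has a realisation on $\bb C^m$ whose entries are diagonal matrices. Take $\xi=(\sqrt{\lambda_r})_r$, and let the $r$-th diagonal entries of $E_{i,j}$ and $F_{k,l}$ be $\Phi_r(\epsilon_{x,x'})_{a,a'}$ and $\Psi_r(\epsilon_{y,y'})_{b,b'}$.
\end{remark}

Let $J_X=\frac1n\sum_{x,x'}\epsilon_{x,x'}\otimes\epsilon_{x,x'}$. The map $\Gamma$ is \emph{concurrent} if $\Gamma(J_X)=J_X$ or, in coordinates,
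\begin{equation}\label{eq_conc}
\sum_{x,x'}\Gamma_{(x,a),(x',a'),(x,b),(x',b')}=\delta_{a,b}\delta_{a',b'},\qquad a,a',b,b'\in X.
\end{equation}
The set of concurrent elements of $\cl Q^{\rm bi}_{\rm t}$ is denoted by $\cl Q^{\rm bic}_{\rm t}$.

For a block matrix $U=(U_{a,x})_{a,x}$, let $U^{\rm t}$ be the block matrix with $(x,a)$-entry $U_{a,x}$. If $U$ and $U^{\rm t}$ are unitary, $U$ is a \emph{bi-unitary}. The entries $u_{a,x}$ of a bi-unitary generate a universal unital C*-algebra $C(\cl U_X^+)$, and $\PU$ is by definition its C*-subalgebra generated by the elements $u_{i,j}=u_i^*u_j$. The matrix $(u_{i,j})_{i,j}$ is positive and satisfies (\ref{eq_bi}). Hence $\PU$ is unital, and $(\pi(u_{i,j}))_{i,j}$ is bistochastic for each unital *-representation $\pi$ of $\PU$.

A \emph{trace} is a tracial state. A trace $\tau$ on $\PU$ is \emph{finite dimensional} (resp.\ \emph{abelian}) if $\tau=\sigma\circ\rho$, where $\rho$ is a *-homomorphism into a finite dimensional (resp.\ abelian) C*-algebra $\cl B$ and $\sigma$ is a trace on $\cl B$. Replacing $\cl B$ by the range of $\rho$, we may take $\rho$ to be surjective, and so unital. In the present notation, (\ref{eq_tau}) reads
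$$(\Gamma_\tau)_{i,j,k,l}=\tau(u_{i,j}u_{l,k}).$$

\section{Bistochastic operator matrices}\label{s_bom}

In this section we single out the representations of $\PU$ among all bistochastic operator matrices $E$ by means of the operator
$$S_E=\sum_{i,j}E_{i,j}^*E_{i,j}.$$

\begin{lemma}\label{l_key}
Every bistochastic operator matrix $E$ on $H$ satisfies $S_E\leq n^2I$. Moreover, the following are equivalent:
\begin{itemize}
\item[(i)] $S_E=n^2I$;
\item[(ii)] there is a bi-unitary $U\in M_X(\cl B(H))$ with $E_{i,j}=U_i^*U_j$ for all $i,j$;
\item[(iii)] there is a unital *-representation $\pi:\PU\to\cl B(H)$ with $\pi(u_{i,j})=E_{i,j}$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be the closure of the range of $E^{1/2}$, and write $E^{1/2}:H^{X\times X}\to K$ as a row of operators $V_i:H\to K$. Then $E_{i,j}=V_i^*V_j$, and the ranges of the $V_i$ span a dense subspace of $K$. Relations (\ref{eq_bi}) say that $V=(V_{a,x})_{a,x}$ and $V^{\rm t}$ are isometries from $H^X$ to $K^X$. The projections $I-VV^*$ and $I-V^{\rm t}(V^{\rm t})^*$ have the same sum of diagonal entries, namely
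$$D=nI_K-\sum_iV_iV_i^*.$$
In particular, $D\geq0$. Since $\sum_jV_j^*V_j=nI$, we get
\begin{equation}\label{eq_defect}
S_E=\sum_{i,j}V_j^*V_iV_i^*V_j=n^2I-\sum_jV_j^*DV_j\leq n^2I.
\end{equation}

(i)$\Rightarrow$(ii) By (\ref{eq_defect}), $D^{1/2}V_j=0$ for all $j$, so $D=0$. A positive operator matrix whose diagonal entries sum to zero is zero, and hence both $V$ and $V^{\rm t}$ are unitary. In particular $n\dim H=n\dim K$, so there is a unitary $W:K\to H$. Take $U_i=WV_i$.

(ii)$\Rightarrow$(iii) Restrict the representation $u_i\mapsto U_i$ of $C(\cl U_X^+)$ to $\PU$.

(iii)$\Rightarrow$(i) Apply $\pi$ to $\sum_{i,j}u_{i,j}^*u_{i,j}=\sum_ju_j^*\left(\sum_iu_iu_i^*\right)u_j=n^21$.
\end{proof}

\section{Concurrent bicorrelations}\label{s_conc}

We first extract a trace from a given realisation, and then deduce the theorem.

\begin{proposition}\label{p_restrict}
Let $(E,F,\xi)$ be a realisation of a concurrent map $\Gamma$. Let $\cl A$ be the (unital) C*-algebra generated by the entries of $E$, and $H_0=\overline{\cl A\xi}$. Then $u_{i,j}\mapsto E_{i,j}|_{H_0}$ extends to a unital *-representation $\pi$ of $\PU$, the state $\tau=\langle\pi(\cdot)\xi,\xi\rangle$ is a trace, and $\Gamma=\Gamma_\tau$.
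\end{proposition}

\begin{proof}
Setting $b=a$ and $b'=a'$ in (\ref{eq_conc}) and summing over $a$ and $a'$ gives $\sum_{i,j}\langle E_{i,j}F_{i,j}\xi,\xi\rangle=n^2$. Expanding the squares, we obtain
$$\sum_{i,j}\|F_{i,j}\xi-E_{j,i}\xi\|^2+\langle(n^2I-S_E)\xi,\xi\rangle+\langle(n^2I-S_F)\xi,\xi\rangle=0.$$
All terms are non-negative by Lemma \ref{l_key}, so
\begin{equation}\label{eq_mirror}
F_{i,j}\xi=E_{j,i}\xi \ \mbox{ for all } i,j, \quad\mbox{and}\quad (n^2I-S_E)\xi=0.
\end{equation}
Let $\varphi(T)=\langle T\xi,\xi\rangle$ for $T\in\cl A$. The entries of $F$ commute with $\cl A$, whence
$$\varphi(TE_{i,j})=\langle TF_{j,i}\xi,\xi\rangle=\langle T\xi,F_{i,j}\xi\rangle=\langle T\xi,E_{j,i}\xi\rangle=\varphi(E_{i,j}T).$$
As the words in the $E_{i,j}$ span a dense subspace of $\cl A$, the state $\varphi$ is a trace. It follows that
\begin{equation}\label{eq_sep}
R\in\cl A \mbox{ and } R\xi=0 \ \Longrightarrow \ R|_{H_0}=0,
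\end{equation}
because $\|RT\xi\|^2=\varphi(TT^*R^*R)=0$ for all $T\in\cl A$.

By (\ref{eq_mirror}) and (\ref{eq_sep}), $S_E=n^2I$ on $H_0$. The subspace $H_0$ reduces $\cl A$, so Lemma \ref{l_key} applies to the bistochastic operator matrix $(E_{i,j}|_{H_0})_{i,j}$ and yields $\pi$. The range of $\pi$ is $\cl A|_{H_0}$, so $\tau$ is a trace. Finally, (\ref{eq_real}) and (\ref{eq_mirror}) give $\Gamma_{i,j,k,l}=\varphi(E_{i,j}E_{l,k})=\tau(u_{i,j}u_{l,k})$.
\end{proof}

A \emph{unitary channel} on $M_X$ is a map $\Phi(\omega)=W\omega W^*$ with $W\in M_X$ unitary. We put $\Phi^\sharp(\omega)=\Phi(\omega^{\rm t})^{\rm t}$, so that $\Phi^\sharp$ is the conjugation by $\overline{W}$.

\begin{theorem}[{\cite[Theorem 6.7]{bic}}]\label{th_main}
For a linear map $\Gamma:M_{XX}\to M_{XX}$, the following hold:
\begin{itemize}
\item[(i)] $\Gamma\in\cl Q^{\rm bic}_{\rm qc}$ if and only if $\Gamma=\Gamma_\tau$ for a trace $\tau$ on $\PU$;
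\item[(ii)] $\Gamma\in\cl Q^{\rm bic}_{\rm q}$ if and only if $\Gamma=\Gamma_\tau$ for a finite dimensional trace $\tau$ on $\PU$;
\item[(iii)] $\Gamma\in\cl Q^{\rm bic}_{\rm loc}$ if and only if $\Gamma=\Gamma_\tau$ for an abelian trace $\tau$ on $\PU$, if and only if $\Gamma$ is a convex combination of maps $\Phi\otimes\Phi^\sharp$ with $\Phi$ a unitary channel.
\end{itemize}
\end{theorem}

\begin{proof}
If $\Gamma\in\cl Q^{\rm bic}_{\rm qc}$, Proposition \ref{p_restrict} gives $\Gamma=\Gamma_\tau$ for a trace $\tau$ that factors through $\cl A|_{H_0}$. If $\Gamma$ is of quantum type, the realisation can be chosen with $\cl A$ finite dimensional. If $\Gamma$ is of local type, it can be chosen with $\cl A$ abelian, by Remark \ref{r_real} (ii). This proves the first forward implication in each of (i)--(iii).

For the remaining implications, note that every $\Gamma_\tau$ satisfies (\ref{eq_conc}), since
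$$\sum_{x,x'}u_{a,x}^*u_{a',x'}u_{b',x'}^*u_{b,x}=\delta_{a',b'}\sum_xu_{a,x}^*u_{b,x}=\delta_{a,b}\delta_{a',b'}1.$$
By Remark \ref{r_real} (i), in (i) and (ii) it is therefore enough to exhibit a realisation of the required kind.

\smallskip

(i) Let $(\pi,H,\xi)$ be the GNS triple of a trace $\tau$. By traciality, $\pi(w)\xi\mapsto\pi(w^*)\xi$ extends to an anti-unitary involution $\kappa$ of $H$. The matrix with entries $E_{i,j}=\pi(u_{i,j})$ is bistochastic, and hence so is the matrix with entries $F_{k,l}=\kappa E_{k,l}\kappa$. We have $F_{k,l}\pi(w)\xi=\pi(wu_{l,k})\xi$. Thus $F_{k,l}$ commutes with $E_{i,j}$, and $\langle E_{i,j}F_{k,l}\xi,\xi\rangle=\tau(u_{i,j}u_{l,k})$.

\smallskip

(ii) Let $\tau=\sigma\circ\rho$, where $\rho$ maps onto $\cl B=\oplus_rM_{d_r}$. The trace $\sigma$ is a convex combination of the normalised traces of the summands, with weights $\lambda_r$, say. Let $\cl B$ act on $L=\oplus_r\bb C^{d_r}$, with standard basis $(e_{r,p})$. The unit vector
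$$\xi=\sum_r\sqrt{\lambda_r/d_r}\,\sum_{p=1}^{d_r}e_{r,p}\otimes e_{r,p}\in L\otimes L$$
satisfies $\langle(P\otimes\overline{Q})\xi,\xi\rangle=\sigma(PQ^*)$ for $P,Q\in\cl B$. Hence $\xi$ and the operators $E_{i,j}=\rho(u_{i,j})\otimes I$ and $F_{k,l}=I\otimes\overline{\rho(u_{k,l})}$ form a realisation of $\Gamma_\tau$.

\smallskip

(iii) Let $\cl K$ be the convex hull of the maps $\Phi\otimes\Phi^\sharp$ with $\Phi$ a unitary channel. As the convex hull of a compact set in a finite dimensional space, $\cl K$ is closed. For a unitary $W$, the operator $W\otimes\overline{W}$ fixes the vector $\sum_xe_x\otimes e_x$, which spans the range of the projection $J_X$. Thus $\cl K\subseteq\cl Q^{\rm bic}_{\rm loc}$.

It remains to show that $\Gamma_\tau\in\cl K$ for every abelian trace $\tau$. Such a trace is a weak* limit of convex combinations of characters, and $\tau\mapsto\Gamma_\tau$ is affine and continuous, so we may assume that $\tau$ is a character. Lemma \ref{l_key} with $H=\bb C$ then gives a unitary $U\in M_X$ with $\tau(u_{i,j})=\overline{U_{a,x}}\,U_{a',x'}$. If $\Phi$ is the conjugation by $\overline{U}$, then $\tau(u_{i,j})=\Phi(\epsilon_{x,x'})_{a,a'}$ and $\tau(u_{l,k})=\Phi^\sharp(\epsilon_{y,y'})_{b,b'}$. Since $\tau$ is multiplicative, $\Gamma_\tau=\Phi\otimes\Phi^\sharp$.
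\end{proof}

We end with a by-product of the proof. The class $\cl Q_{\rm qc}$ of quantum commuting QNS correlations \cite{tt} is defined by (\ref{eq_real}) as well, but with only the first relation in (\ref{eq_bi}) imposed on $E$ and $F$. In \cite[Remark 5.7]{bic} it is asked whether every QNS bicorrelation in $\cl Q_{\rm qc}$ lies in $\cl Q^{\rm bi}_{\rm qc}$. For concurrent maps the answer is affirmative, and unitality is all that is needed.

\begin{corollary}\label{c_unital}
If $\Gamma:M_{XX}\to M_{XX}$ is a unital concurrent element of $\cl Q_{\rm qc}$, then $\Gamma\in\cl Q^{\rm bic}_{\rm qc}$.
\end{corollary}

\begin{proof}
Inequality (\ref{eq_defect}) requires only that $V$ be an isometry. The proof of Proposition \ref{p_restrict} therefore uses the second relation in (\ref{eq_bi}) only for the matrix $(E_{i,j}|_{H_0})_{i,j}$, and by Theorem \ref{th_main} (i) it suffices to verify it there. Keep the notation of that proof, and set $G_{a,a'}=\sum_xE_{x,x,a,a'}$. By (\ref{eq_mirror}), the coefficient of $\epsilon_{a,a'}\otimes\epsilon_{a,a'}$ in $\Gamma(I)=I$ is $\|G_{a',a}\xi\|^2$, which thus equals $\delta_{a,a'}$. Since $\sum_aG_{a,a}=nI$,
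$$\sum_{a,a'}\|(G_{a,a'}-\delta_{a,a'}I)\xi\|^2=n-2n+n=0.$$
Now (\ref{eq_sep}) shows that $G_{a,a'}=\delta_{a,a'}I$ on $H_0$.
\end{proof}

\end{document}
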